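\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kb}{\Bbbk}
\newcommand{\Abar}{\overline{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Mproj}{M_{\mathsf{proj}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\str}{str}

\title{Maximal almost rigid modules via ranks of arrows}
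\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnard, Coelho Sim\~oes, Gunawan and Schiffler showed that the maximal almost rigid modules over a gentle algebra $\kb Q/I$ correspond to the permissible triangulations of its surface and have $|Q_0|+|Q_1|$ indecomposable summands. We give a short proof. Almost rigidity turns out to be rigidity with respect to the exact sequences on which the rank of every arrow is additive. These sequences are computed by the incidence matrix of a union of paths, and Bongartz's universal extension then gives the theorem. The same argument yields the unique completions of the projective and of the injective modules, and characterizes maximal almost rigid modules by a tilting property.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Maximal almost rigid modules}
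An almost rigid module may have non-split extensions between its indecomposable summands, provided that their middle terms are indecomposable. The notion comes from \cite{BGMS23}, where the maximal almost rigid (MAR) modules in type $\mathbb A$ were matched with the triangulations of a polygon. Barnard, Coelho Sim\~oes, Gunawan and Schiffler \cite{BCGS24} extended this correspondence to all gentle algebras, using the surface model of \cite{BCS21}.

Their proof starts from the basis of $\Ext^1$ between string modules found in \cite{CPS21}. It compares the basis elements with crossings of arcs, and then modifies arcs on the surface to show that a maximal noncrossing set of permissible arcs is a triangulation. The number of summands comes from a separate case analysis of one particular MAR module, which relies on irreducible morphisms and on a classification of the summands common to all MAR modules. We know of no other proof that covers all gentle algebras.

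\subsection{Exact structures and ranks}
The closest approach to ours is that of Br\"ustle, Hanson, Roy and Schiffler \cite{BHRS24}. In type $\mathbb A$ they realize MAR modules as tilting objects for an exact structure, in the relative homological algebra of \cite{AuS93}, and they show that the resulting category is $0$-Auslander. They also discuss a gentle example in which the tilting description persists but the $0$-Auslander property fails.

We use their idea of changing the exact structure. Ours consists of the short exact sequences on which the ranks of all arrows are additive. Ranks of arrows are a standard tool in the study of module varieties of gentle algebras, see \cite{CC12,GLS20}.

\subsection{Main results}
Let $A=\kb Q/I$ be a gentle algebra with tiled surface $(S,M,M^*,P)$, and let $X(\gamma)$ be the string module of a permissible arc $\gamma$. Our main goal is a new proof of the following result, which is \cite[Theorem 1.2 and Corollary 1.3]{BCGS24}.

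\begin{theorem}\label{thm:main}
The map $\gamma\mapsto X(\gamma)$ induces a bijection between permissible triangulations and isomorphism classes of MAR $A$-modules. Every MAR module has exactly $|Q_0|+|Q_1|$ indecomposable summands.
\end{theorem}

With little extra work we also recover \cite[Theorems 1.1 and 1.4]{BCGS24}.

\begin{theorem}\label{thm:proj}
The only MAR module having $A$ as a direct summand is
\[\Mproj=A\oplus\bigoplus_{\alpha\in Q_1}P(s(\alpha))/\alpha A.\]
Dually, exactly one MAR module has all indecomposable injectives as direct summands.
\end{theorem}

Let $\Abar$ be obtained from $A$ by subdividing each arrow, and let $G\colon\md A\to\md\Abar$ place the image of each arrow at its new midpoint.

\begin{theorem}\label{thm:tilt}
The functor $G$ is fully faithful, and a basic $A$-module $T$ is MAR if and only if $G(T)$ is a tilting module. In that case $\End_AT\cong\End_{\Abar}G(T)$ is derived equivalent to $\Abar$ and has global dimension at most $2$.
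\end{theorem}

The algebra $\Abar$, the functor $G$, and the dimension count showing that $G(T)$ is rigid when $T$ is almost rigid are all due to \cite{BCGS24}, where they are used after Theorem~\ref{thm:main} is known. We prove the converse of this implication and reverse the order of the argument. Bongartz's universal extension \cite{Bon81} then shows that an MAR module has at least $|Q_0|+|Q_1|$ summands. This is the number of arcs in a triangulation, so no arc has to be constructed on the surface.

The proof of Theorem~\ref{thm:main} quotes the classification of indecomposable modules, the surface model needed to state the theorem, and two standard facts on surfaces. All four are recalled in Section~\ref{sec:background}. It uses no known basis of $\Hom$ or $\Ext^1$, no Auslander--Reiten theory, and no lemma of \cite{BCGS24}. We do not revisit the results of that paper on the surface and the tensor algebra of $\End_AT$.

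\subsection{Structure of the article}
Section~\ref{sec:ext} relates rank-exact sequences to crossings. Theorems~\ref{thm:main} and~\ref{thm:proj} are proved in Section~\ref{sec:mar}, and Theorem~\ref{thm:tilt} in Section~\ref{sec:end}. Section~\ref{sec:examples} gives two examples.

\section{Background on gentle algebras}\label{sec:background}

Let $\kb$ be an algebraically closed field and $A=\kb Q/I$ a connected finite dimensional gentle algebra \cite{AS87}. Put
\[n=|Q_0|+|Q_1|.\]
Modules are finite dimensional right modules, and paths are read from left to right. An arrow $\alpha$ acts on a module $X$ by the map $X_\alpha\colon X_{s(\alpha)}\to X_{t(\alpha)}$, $x\mapsto x\alpha$, whose image we denote by $X\alpha$. We write $P(i)$ for the projective module at $i$ and $D=\Hom_\kb(-,\kb)$.

\subsection{Strings and bands}
By \cite{BR87}, the indecomposable $A$-modules are the string modules and the band modules $B(b,\lambda,m)$, where $b$ is a band, $\lambda\in\kb^*$, and $m$ is the size of a Jordan block. Jordan blocks give non-split exact sequences
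\begin{equation}\label{eq:band}
0\to B(b,\lambda,m)\to B(b,\lambda,2m)\to B(b,\lambda,m)\to0.
\end{equation}
A string has one more vertex than it has letters, and a band has equally many. Therefore
\[\str X:=\dim X-\sum_{\alpha\in Q_1}\rank X_\alpha\]
is the number of string summands of $X$. This formula is well known, see \cite[Lemma 5.7]{GLS20}.

\begin{definition}[\cite{BCGS24}]
A basic direct sum $T$ of string modules is \emph{almost rigid} if $E$ is indecomposable in every non-split exact sequence $0\to Y\to E\to X\to0$ whose end terms are indecomposable summands of $T$. It is \emph{MAR} if, in addition, there is no string module $L$ such that $T\oplus L$ is almost rigid.
\end{definition}

\subsection{Tiled surfaces}
We use the model of \cite{BCS21} in the form adopted in \cite{Cha23,BCGS24}. The surface $S$ is compact, connected and oriented, with non-empty boundary. The finite set $M\subset\partial S$ of \emph{black} points meets every boundary component. The finite set $M^*$ of \emph{red} points has one point between any two consecutive black points, and may also contain interior points, called punctures. The set $P$ consists of noncrossing arcs with black endpoints, called \emph{$P$-arcs}, which cut $S$ into \emph{tiles}. A tile is either an unpunctured polygon with exactly one edge on $\partial S$, or a once-punctured polygon with all edges in $P$. So each tile has exactly one red point.

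The quiver of the tiling has vertex set $P$. Each corner of a tile between two $P$-arcs is an arrow, directed clockwise around its black point.

Every $P$-arc $i$ has two \emph{sides}. Stand on $i$ and face the tile on side $\sigma$. The corner on the left is an arrow $\ell_\sigma$ ending at $i$, and the corner on the right is an arrow $r_\sigma$ starting at $i$. If such a corner involves a boundary edge, the arrow is missing and we let it act as zero. Every arrow is $\ell_\sigma$ for exactly one $\sigma$, and $r_\sigma$ for exactly one $\sigma$. The \emph{tiling algebra} is defined by the relations
\[\ell_\sigma r_\sigma=0.\]
Every gentle algebra is a tiling algebra \cite[Theorems 2.9 and 2.10]{BCS21}. We fix a tiled surface with tiling algebra $A$.

\subsection{Permissible arcs}
An \emph{arc} is a non-contractible curve with red endpoints that otherwise avoids $M^*\cup\partial S$, taken up to homotopy. Boundary segments between consecutive red points, pushed into the interior, count as arcs. Put an arc $\gamma$ in minimal position with $P$. Its crossings with $P$ cut it into two \emph{end segments} and some \emph{interior segments}. The arc is \emph{permissible} if every interior segment cuts off an unpunctured triangle at a corner of a tile.

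The module $X(\gamma)$ of a permissible arc has these crossings as a basis. A crossing $x$ belongs to the vertex $i(x)\in P$ on which it lies. We set $x\alpha=x'$ if a segment runs clockwise around the corner $\alpha$ from $x$ to $x'$, and $x\alpha=0$ otherwise. By \cite[Theorem 3.8]{BCS21}, $\gamma\mapsto X(\gamma)$ is a bijection from permissible arcs to isomorphism classes of string modules.

For a crossing $x$ and a side $\sigma$ of $i(x)$, follow $\gamma$ from $x$ into the side $\sigma$, and define its \emph{turn}
\[\theta_\sigma(x)=\begin{cases}-1&\text{if it cuts off the corner on the left,}\\ \phantom{-}0&\text{if it ends at the red point,}\\ \phantom{-}1&\text{if it cuts off the corner on the right.}\end{cases}\]
For $X=X(\gamma)$, the definitions give
\begin{equation}\label{eq:flag}
X\ell_\sigma=\operatorname{span}\{x\mid\theta_\sigma(x)=-1\},\qquad \ker X_{r_\sigma}=\operatorname{span}\{x\mid\theta_\sigma(x)\le0\}.
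\end{equation}

\subsection{Triangulations}
A set of arcs is \emph{noncrossing} if it can be drawn without crossings or self-crossings. A \emph{triangulation} of $(S,M^*)$ is a maximal noncrossing set of arcs. It is \emph{permissible} if all its arcs are. We use the following standard facts.

\begin{enumerate}[(S1)]
\item Every noncrossing set extends to a triangulation. If there are $p$ punctures and $c$ red boundary points, then a triangulation has $2c+3(p-\chi(S))$ arcs, boundary segments included. This is Euler's formula, see \cite[Proposition 2.10]{FST08}. It also holds for the digon, the triangle and the once-punctured monogon, which are excluded there and have $1$, $3$ and $2$ arcs.
\item The surface $S\setminus(M\cup M^*)$ has a complete hyperbolic metric of finite area with geodesic boundary. Every arc and every $P$-arc has a unique geodesic representative, and these representatives minimize all numbers of crossings and self-crossings. See \cite[Section 1.2]{FM12}, applied to the double of the surface.
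\end{enumerate}

\begin{lemma}\label{lem:count}
A noncrossing set has at most $n$ arcs, with equality exactly for triangulations.
\end{lemma}

\begin{proof}
We have $|M|=c$. The complement of the punctures deformation retracts onto the graph with vertices $M$ and edges $P$, so $\chi(S)-p=c-|Q_0|$. A black point at which $k\geq 1$ ends of $P$-arcs meet carries $k-1$ arrows, so $|Q_1|=2|Q_0|-c$. Hence the number in (S1) is $3|Q_0|-c=n$.
\end{proof}

\section{Rank-exact sequences and crossings}\label{sec:ext}

\subsection{The functor $G$}
Let $0\to Y\to E\to X\to0$ be exact in $\md A$. For each arrow $\alpha$, the surjection $E\alpha\to X\alpha$ has kernel $E\alpha\cap Y\supseteq Y\alpha$. Thus $\rank E_\alpha\ge\rank X_\alpha+\rank Y_\alpha$. We call the sequence \emph{rank-exact} if equality holds for all $\alpha$, that is, if $E\alpha\cap Y=Y\alpha$ for all $\alpha$. Summing over the arrows gives
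\begin{equation}\label{eq:str}
\str E\le\str X+\str Y,\quad\text{with equality if and only if the sequence is rank-exact.}
\end{equation}

Following \cite{BCGS24}, form $\Abar$ by replacing each arrow $\alpha$ with a path $\alpha_a\alpha_b$ through a new vertex $v_\alpha$, and each relation $\alpha\beta$ with $\alpha_b\beta_a$. Its quiver has $n$ vertices. For an $A$-module $X$, let $G(X)$ be the $\Abar$-module obtained by factoring each $X_\alpha$ as
\[X_{s(\alpha)}\twoheadrightarrow X\alpha\hookrightarrow X_{t(\alpha)}.\]
Let $\cG\subset\md\Abar$ be the full subcategory of modules on which every $\alpha_a$ is surjective and every $\alpha_b$ is injective.

\begin{lemma}\label{lem:G}
The functor $G$ is an equivalence $\md A\to\cG$, the subcategory $\cG$ is closed under extensions, and the short exact sequences with terms in $\cG$ correspond to the rank-exact sequences.
\end{lemma}

\begin{proof}
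The factorization of a linear map through its image is unique and functorial. So forgetting the new vertices, and letting $\alpha$ act as $\alpha_a\alpha_b$, is a quasi-inverse of $G$. Closure under extensions follows from the snake lemma. Exactness at the old vertices is exactness in $\md A$, and exactness at $v_\alpha$ then means $E\alpha\cap Y=Y\alpha$.
\end{proof}

Consequently the rank-exact sequences $0\to Y\to E\to X\to0$ are classified by
\[\cE(X,Y):=\Ext^1_{\Abar}(G(X),G(Y)),\]
and they induce the usual long exact sequences in $\Hom_A$ and $\cE$. We write $[X]\in\mathbb Z^n$ for the dimension vector of $G(X)$. It is additive on rank-exact sequences.

\subsection{A splitting criterion}
Fix $X=X(\gamma)$. Let $Y$ be any module, and let $u=(u_x)$ be a family of vectors $u_x\in Y_{i(x)}$ indexed by the basis of $X$. For each segment $\kappa$ of $\gamma$, define a space $Y_\kappa$ and a vector $(du)_\kappa\in Y_\kappa$ by
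\[
\begin{array}{lll}
Y_\kappa=Y_{i(x')},&(du)_\kappa=u_x\alpha-u_{x'},&\text{if $\kappa$ joins $x$ to $x'=x\alpha$,}\\[3pt]
Y_\kappa=Yr_\sigma,&(du)_\kappa=u_xr_\sigma,&\text{if $\kappa$ is an end segment leaving $x$ into the side $\sigma$.}
\end{array}
\]
This defines a linear map $d=d_Y\colon\bigoplus_xY_{i(x)}\to\bigoplus_\kappa Y_\kappa$, natural in $Y$.

The assignment $x\mapsto u_x$ is a homomorphism if and only if $du=0$. Indeed, the only conditions not listed are $u_xr_\sigma=0$ for $\theta_\sigma(x)=-1$, and they follow because $du=0$ forces $u_x\in Y\ell_\sigma$ in that case.

\begin{lemma}\label{lem:d}
We have $\cE(X,Y)=0$ if and only if $d_Y$ is surjective.
\end{lemma}

\begin{proof}
Suppose that $d_Y$ is surjective, and let $0\to Y\to E\to X\to0$ be rank-exact. Lift the basis of $X$ to a family $u$ in $E$. The entries of $du$ lie in $Y$, and those at end segments lie in $Er_\sigma\cap Y=Yr_\sigma$. Hence $du=d_Yv$ for some $v$, and $u-v$ defines a section.

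Conversely, suppose that $\cE(X,Y)=0$, and let $\xi\in\bigoplus_\kappa Y_\kappa$. Extend the action of the arrows on $Y$ to $E=Y\oplus\bigoplus_x\kb u_x$ as follows. If $\alpha=r_\sigma$ and $\kappa$ is the segment leaving $x$ into the side $\sigma$, put
\[u_x\alpha=\begin{cases}u_{x\alpha}+\xi_\kappa&\text{if }\theta_\sigma(x)=1,\\ \xi_\kappa&\text{if }\theta_\sigma(x)=0,\\ -\xi_\kappa\alpha&\text{if }\theta_\sigma(x)=-1.\end{cases}\]
In the last two cases $u_x\alpha\in Y\alpha$. So $E\alpha$ is spanned by $Y\alpha$ and the vectors $u_{x\alpha}+\xi_\kappa$, and therefore $E\alpha\cap Y=Y\alpha$. If $\alpha\beta$ is a relation, the third rule gives $(u_{x\alpha}+\xi_\kappa)\beta=0$, so $E\alpha\beta=0$. Thus $E$ is an $A$-module and a rank-exact extension of $X$ by $Y$, with $du=\xi$. By assumption it has a section $u-v$, where $v$ is a family in $Y$. Then $\xi=d_Yv$.
\end{proof}

\subsection{Overlaps}
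Now let $X=X(\gamma)$ and $Y=X(\delta)$, where $\gamma=\delta$ is allowed. We use the graph that underlies the description of morphisms in \cite{CB89}. The vertices of $\Gamma(\gamma,\delta)$ are the pairs $(x,y)$ of basis vectors of $X$ and $Y$ with $i(x)=i(y)$. An edge joins $(x,y)$ to $(x\alpha,y\alpha)$ whenever $x\alpha$ and $y\alpha$ are both nonzero.

A vertex $(x,y)$ has one edge on the side $\sigma$ if $\theta_\sigma(x)=\theta_\sigma(y)\ne0$. Otherwise it has none, and we call $(x,y,\sigma)$ an \emph{exit}. A walk without backtracking moves monotonically along $\gamma$. Hence every component of $\Gamma(\gamma,\delta)$ is a path, possibly a single vertex, with exactly two exits.

\begin{definition}
An exit $(x,y,\sigma)$ is \emph{open} if $\theta_\sigma(x)<\theta_\sigma(y)$. An \emph{overlap} of the ordered pair $(\gamma,\delta)$ is a component of $\Gamma(\gamma,\delta)$ with two open exits.
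\end{definition}

Such configurations, and their link with extensions and crossings, are familiar from \cite{Sch99,BDMTY20,CPS21,Cha23,BCGS24}. We prove directly the three facts that we need.

\begin{lemma}\label{lem:ext}
We have $\cE(X,Y)=0$ if and only if $(\gamma,\delta)$ has no overlap.
\end{lemma}

\begin{proof}
Writing $u_x=\sum_yu_{xy}\,y$ identifies the source of $d_Y$ with the functions on the vertices of $\Gamma(\gamma,\delta)$. We list the coordinates of $du$.

Let $\kappa$ join $x$ to $x'=x\alpha$, where $\alpha=\ell_\sigma$. The coefficient of a basis vector $y'$ in $(du)_\kappa$ is $u_{xy}-u_{x'y'}$ if $y'=y\alpha$ for some $y$. Otherwise it is $-u_{x'y'}$, and this happens exactly when $-1=\theta_\sigma(x')<\theta_\sigma(y')$. Now let $\kappa$ be an end segment leaving $x$ into the side $\sigma$. Then $Y_\kappa$ has one basis vector $yr_\sigma$ for each $y$ with $0=\theta_\sigma(x)<\theta_\sigma(y)$, and its coefficient is $u_{xy}$.

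Thus, up to signs, $du$ records the difference of $u$ along each edge and the value of $u$ at each open exit. On a path one can freely prescribe all differences and the value at one exit, and these determine the value at the other exit. So $d_Y$ is surjective exactly when there is no overlap. Apply Lemma~\ref{lem:d}.
\end{proof}

\begin{lemma}\label{lem:band}
If a nonzero morphism $h\colon Y\to X$ factors through a module $B$ with $\str B=0$, then $(\gamma,\delta)$ has an overlap.
\end{lemma}

\begin{proof}
Summing over all sides of all $P$-arcs gives
\[\sum_\sigma\dim(\ker B_{r_\sigma}/B\ell_\sigma)=2\str B=0.\]
Hence $\ker B_{r_\sigma}=B\ell_\sigma$, and so $h(\ker Y_{r_\sigma})\subseteq X\ell_\sigma$, for every $\sigma$.

Write $h(y)=\sum_xh_{xy}\,x$. By \eqref{eq:flag}, $h_{xy}\ne0$ implies that $\theta_\sigma(y)=1$ or $\theta_\sigma(x)=-1$. Thus every exit at such a vertex $(x,y)$ is open. Comparing coefficients in $h(y\alpha)=h(y)\alpha$ shows that $h_{xy}$ is constant along edges. A component on which it is nonzero is therefore an overlap.
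\end{proof}

\begin{lemma}\label{lem:cross}
A set of permissible arcs is noncrossing if and only if no ordered pair of its members, equal or not, has an overlap.
\end{lemma}

\begin{proof}
Represent all curves by geodesics as in (S2), and pass to the universal cover, a convex subset of the hyperbolic plane. The set is noncrossing if and only if no two lifts of its arcs cross. Each lifted tile has exactly one red ideal point.

Two lifts that cross meet a common lifted $P$-arc. This is clear if the crossing lies on such an arc, so suppose it lies inside a lifted tile. Two end segments there tend to the same ideal point and cannot cross. So one of the two segments cuts off a corner. The other lift enters this triangle and must leave it through one of its two $P$-edges.

Pairs of lifts $\tilde\gamma,\tilde\delta$ together with a lifted $P$-arc that both meet correspond, up to deck transformations, to the vertices of $\Gamma(\gamma,\delta)$. Starting from such a vertex, follow both lifts in one direction until they reach an exit $(x,y,\sigma)$. Facing the lifted tile on the side $\sigma$, one sees from left to right the ideal points behind the adjacent $P$-edge on the left, the red point, and the ideal points behind the adjacent $P$-edge on the right. Hence $\tilde\gamma$ ends strictly to the left of $\tilde\delta$, relative to the direction of travel, if and only if the exit is open.

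Two geodesics cross if and only if their endpoints alternate on the circle at infinity. This means that the same lift ends strictly on the left for both directions of travel. In other words, the common stretch is an overlap of $(\gamma,\delta)$ or of $(\delta,\gamma)$.
\end{proof}

\section{MAR modules and triangulations}\label{sec:mar}

\subsection{Almost rigid modules}

\begin{proposition}\label{prop:rigid}
The following are equivalent for a basic $A$-module $T$.
\begin{enumerate}[(a)]
\item $T$ is almost rigid.
\item $\cE(T,T)=0$.
\item $T$ is the direct sum of the modules of a noncrossing set of permissible arcs.
\end{enumerate}
\end{proposition}

\begin{proof}
The sequence \eqref{eq:band} is rank-exact by \eqref{eq:str}, so (b) excludes band summands. Hence (b) and (c) are equivalent by Lemmas~\ref{lem:ext} and~\ref{lem:cross}. To compare (a) and (b), consider a non-split exact sequence
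\[0\to Y\to E\to X\to0\]
in which $X$ and $Y$ are string summands of $T$.

If (a) holds, then $E$ is indecomposable, so $\str E\le1$. By \eqref{eq:str} the sequence is not rank-exact. This proves (b).

If (b) holds, then the sequence is not rank-exact, so $\str E\le1$. Suppose that $E=E_1\oplus E_2$ with both summands nonzero. One of them has no string summand; let $\pi\in\End_AE$ be the projection onto it. By Lemmas~\ref{lem:ext} and~\ref{lem:band}, the composite $Y\to E\xrightarrow{\pi}E\to X$ is zero. So $\pi(Y)\subseteq Y$, that is, $Y=(Y\cap E_1)\oplus(Y\cap E_2)$. Since $Y$ is indecomposable, we may assume $Y\subseteq E_1$. Since $X\cong E_1/Y\oplus E_2$ is indecomposable, $Y=E_1$. Then the sequence splits, a contradiction. This proves (a).
\end{proof}

\subsection{The number of summands}
For an arrow $\alpha$, put $H(\alpha)=P(s(\alpha))/\alpha A$. The $n$ modules $P(i)$ and $H(\alpha)$ have simple tops, so they are indecomposable. Their direct sum is $\Mproj$.

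\begin{lemma}\label{lem:proj}
We have $\cE(\Mproj,-)=0$, and the vectors $[P(i)]$ and $[H(\alpha)]$ form a basis of $\mathbb Z^n$.
\end{lemma}

\begin{proof}
The left exact functor $\Hom_A(H(\alpha),-)$ sends $X$ to $\ker X_\alpha$. The dimension of this kernel is additive on rank-exact sequences, so the functor is exact on them. Thus every rank-exact sequence ending in $H(\alpha)$ splits, and the same is clear for $P(i)$.

Let $\varepsilon_i,\varepsilon_\alpha$ be the standard basis of $\mathbb Z^n$. Sorting the paths that start at a vertex by their first arrow gives
\[\varepsilon_\alpha=[P(s(\alpha))]-[H(\alpha)]-[\alpha A],\qquad \varepsilon_i=[P(i)]-\sum_{s(\alpha)=i}\bigl([P(i)]-[H(\alpha)]\bigr).\]
Moreover $\alpha A\cong H(\beta)$ if there is a relation $\alpha\beta$, and $\alpha A\cong P(t(\alpha))$ otherwise. So the $n$ given vectors generate $\mathbb Z^n$.
\end{proof}

The next proof is Bongartz's argument \cite{Bon81}, with $\Mproj$ in place of the algebra.

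\begin{proposition}\label{prop:bongartz}
Every MAR module $T$ has at least $n$ indecomposable summands.
\end{proposition}

\begin{proof}
Let $V$ be an indecomposable summand of $\Mproj$. By Lemma~\ref{lem:G}, a basis of $\cE(T,V)$ defines a rank-exact sequence
\[0\to V\to E\to T^m\to0\]
whose connecting map $\Hom_A(T,T^m)\to\cE(T,V)$ is surjective. Since $\cE(T,T)=0$, the long exact sequence gives $\cE(T,E)=0$. Both outer terms of the exact sequence
\[\cE(T^m,T\oplus E)\to\cE(E,T\oplus E)\to\cE(V,T\oplus E)\]
now vanish, so $\cE(T\oplus E,T\oplus E)=0$. Proposition~\ref{prop:rigid} and the maximality of $T$ give $E\in\add T$. Hence $[V]=[E]-m[T]$ lies in the span of the vectors of the indecomposable summands of $T$. By Lemma~\ref{lem:proj}, this span is $\mathbb Z^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:rigid}, almost rigid modules correspond to noncrossing sets of permissible arcs. The set of an MAR module has at least $n$ arcs by Proposition~\ref{prop:bongartz}. By Lemma~\ref{lem:count}, it has exactly $n$ arcs and is a triangulation. Conversely, no arc can be added to a permissible triangulation, so its module is MAR.
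\end{proof}

In particular, for a basic module $T$,
\begin{equation}\label{eq:criterion}
T\text{ is MAR}\iff\cE(T,T)=0\text{ and $T$ has $n$ indecomposable summands.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
By Lemma~\ref{lem:proj} and \eqref{eq:criterion}, $\Mproj$ is basic and MAR. Let $T$ be an MAR module with $A\in\add T$, and let $X$ be an indecomposable summand of $T$. By Lemma~\ref{lem:d}, the maps $d_{P(i)}$ attached to $X$ are surjective. A surjection $Y\to Y'$ induces surjections $Y_\kappa\to Y'_\kappa$, so the maps $d_{H(\alpha)}$ are surjective as well. Hence $\cE(T,\Mproj)=0$, and therefore $\cE(T\oplus\Mproj,T\oplus\Mproj)=0$. Both modules are maximal, so $T\cong\Mproj$.

The duality $D$ preserves string modules and almost rigidity. The statement on injectives thus follows from the one just proved for the gentle algebra $A^{\mathrm{op}}$.
\end{proof}

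\section{Endomorphism algebras}\label{sec:end}

We recall two facts from tilting theory. A basic module $W$ over an algebra $\Lambda$ is tilting if and only if it has projective dimension at most $1$, satisfies $\Ext^1_\Lambda(W,W)=0$, and has as many indecomposable summands as $\Lambda$ has simple modules \cite[Corollary VI.4.4]{ASS06}. In that case $\mathbf R\!\Hom_\Lambda(W,-)$ is an equivalence between the bounded derived categories of $\Lambda$ and $\End_\Lambda W$, and finiteness of global dimension passes from one algebra to the other \cite[Chapter III]{Hap88}.

\begin{lemma}\label{lem:pd}
The algebra $\Abar$ has global dimension at most $2$. Every $Z\in\cG$ has projective and injective dimension at most $1$.
\end{lemma}

\begin{proof}
No relation of $\Abar$ ends with an arrow $\alpha_b$. Hence a simple left module $L$ has projective dimension at most $1$, unless it lies at a vertex $v_\beta$ for which $A$ has a relation $\alpha\beta$. In that case it has the resolution
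\[0\to\Abar e_{v_\alpha}\xrightarrow{\ \cdot\alpha_b\ }\Abar e_{s(\beta)}\xrightarrow{\ \cdot\beta_a\ }\Abar e_{v_\beta}\to L\to0,\]
so $\Tor_2^{\Abar}(Z,L)=\ker Z_{\alpha_b}=0$. This gives the bounds on the global and projective dimensions. Duality exchanges the two conditions defining $\cG$, so the same argument for $A^{\mathrm{op}}$ bounds the injective dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tilt}]
The functor $G$ is fully faithful by Lemma~\ref{lem:G}. By \eqref{eq:criterion} and Lemma~\ref{lem:pd}, $T$ is MAR if and only if $W=G(T)$ is tilting. Then $C=\End_AT\cong\End_{\Abar}W$ is derived equivalent to $\Abar$ and has finite global dimension. This dimension is therefore the largest $k$ with $\Ext^k_C(DC,C)\ne0$.

Let $\nu$ be the derived Nakayama functor of $\Abar$. The equivalence sends $W$ to $C$ and $\nu W$ to $DC$, so
\[\Ext^k_C(DC,C)\cong\Hom_{D^b(\md\Abar)}(\nu W,W[k]).\]
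By Lemma~\ref{lem:pd}, $\nu W$ and $W$ are represented by complexes of injectives in degrees $-1,0$ and $0,1$, respectively. Hence this space vanishes for $k\ge3$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{First example: an overlap}
Let $Q$ be $1\xrightarrow{\alpha}2\xrightarrow{\beta}3$, and let $X$ and $Y$ be the string modules of $\alpha$ and $\beta$. Their graph has a single vertex $(x,y)$, lying over $2$.

If $I=0$, the two arrows lie on opposite sides of the $P$-arc $2$. The pairs $(\theta_\sigma(x),\theta_\sigma(y))$ at the two exits are $(-1,0)$ and $(0,1)$. This overlap accounts for the non-split rank-exact sequence
\[0\to Y\to P(1)\oplus S(2)\to X\to0,\]
where $S(2)$ is the simple module at $2$. If $I=\langle\alpha\beta\rangle$, the two arrows lie on the same side, and the pairs are $(-1,1)$ and $(0,0)$. Only one exit is open, in agreement with the fact that $X$ is now projective.

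\subsection{Second example: bands as middle terms}
Let $Q$ have arrows $\alpha\colon1\to2$, $\beta\colon2\to3$ and $\omega\colon1\to3$, and let $I=0$. Take $X=S(1)$ and $Y=P(2)$. These modules have no self-extensions and have disjoint supports, so there are no overlaps and $X\oplus Y$ is almost rigid.

Here $\Ext^1_A(X,Y)\cong\kb^2$. The class $(\lambda,\mu)$ has a middle term of dimension vector $(1,1,1)$, on which $\alpha,\beta,\omega$ act by $\lambda,1,\mu$. It is a string module if exactly one of $\lambda,\mu$ is nonzero, and a band module if both are.

So a two-dimensional extension space without overlaps can have a non-simple end term. This case is missing from \cite[Lemma 3.3(3)]{BCGS24} in the version of August 2024, where that lemma is used to handle linear combinations of basis extensions. Proposition~\ref{prop:rigid} treats all extension classes at once and includes it.

\begin{thebibliography}{BDMTY20}

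\bibitem[AS87]{AS87} I. Assem and A. Skowro\'nski, \emph{Iterated tilted algebras of type $\tilde{\mathbb A}_n$}, Math. Z. 195 (1987).

\bibitem[ASS06]{ASS06} I. Assem, D. Simson and A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol. 1}, Cambridge University Press, 2006.

\bibitem[AuS93]{AuS93} M. Auslander and \O. Solberg, \emph{Relative homology and representation theory I}, Comm. Algebra 21 (1993).

\bibitem[BCGS24]{BCGS24} E. Barnard, R. Coelho Sim\~oes, E. Gunawan and R. Schiffler, \emph{Maximal almost rigid modules over gentle algebras}, arXiv:2408.16904.

\bibitem[BGMS23]{BGMS23} E. Barnard, E. Gunawan, E. Meehan and R. Schiffler, \emph{Cambrian combinatorics on quiver representations (type $\mathbb A$)}, Adv. in Appl. Math. 143 (2023).

\bibitem[BCS21]{BCS21} K. Baur and R. Coelho Sim\~oes, \emph{A geometric model for the module category of a gentle algebra}, Int. Math. Res. Not. 2021, no. 15, 11357--11392.

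\bibitem[Bon81]{Bon81} K. Bongartz, \emph{Tilted algebras}, in: Representations of algebras, Lecture Notes in Math. 903, Springer, 1981.

\bibitem[BDMTY20]{BDMTY20} T. Br\"ustle, G. Douville, K. Mousavand, H. Thomas and E. Y{\i}ld{\i}r{\i}m, \emph{On the combinatorics of gentle algebras}, Canad. J. Math. 72 (2020).

\bibitem[BHRS24]{BHRS24} T. Br\"ustle, E. J. Hanson, S. Roy and R. Schiffler, \emph{An exact structure approach to almost rigid modules over quivers of type $\mathbb A$}, arXiv:2410.04627.

\bibitem[BR87]{BR87} M. C. R. Butler and C. M. Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987), 145--179.

\bibitem[CPS21]{CPS21} \.I. \c{C}anak\c{c}{\i}, D. Pauksztello and S. Schroll, \emph{On extensions for gentle algebras}, Canad. J. Math. 73 (2021).

\bibitem[CC12]{CC12} A. T. Carroll and C. Chindris, \emph{On the invariant theory for acyclic gentle algebras}, arXiv:1210.3579.

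\bibitem[Cha23]{Cha23} W. Chang, \emph{Geometric models for the algebraic hearts in the derived category of a gentle algebra}, preprint, 2023.

\bibitem[CB89]{CB89} W. Crawley-Boevey, \emph{Maps between representations of zero-relation algebras}, J. Algebra 126 (1989).

\bibitem[FM12]{FM12} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FST08]{FST08} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008).

\bibitem[GLS20]{GLS20} C. Gei{\ss}, D. Labardini-Fragoso and J. Schr\"oer, \emph{Schemes of modules over gentle algebras and laminations of surfaces}, arXiv:2005.01073.

\bibitem[Hap88]{Hap88} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, Cambridge University Press, 1988.

\bibitem[Sch99]{Sch99} J. Schr\"oer, \emph{Modules without self-extensions over gentle algebras}, J. Algebra 216 (1999).

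\end{thebibliography}

\end{document}
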